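\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
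\newcommand{\Proj}{\mathsf{P}}
\newcommand{\expec}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[The optimal resonance error]{The optimal resonance error in numerical homogenization: exponential rates and lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small
\noindent{\bf Abstract.}
Estimating homogenized coefficients from a window of radius $\rho$, in a medium of unknown period at most $\e$, produces a resonance error. Gloria and Habibi, and several authors after them, reduced this error to $C_q(\e/\rho)^q$ for every $q$. We determine its optimal size. Among schemes that are Lipschitz in the coefficients and admit a first-order expansion at a constant matrix, it is $\exp(-(4\pi+o(1))\rho/\e)$, and the second condition cannot be dropped. For almost periodic coefficients with exponentially summable Fourier series we find the optimal rate, up to a constant in the exponent, with no Diophantine assumption. We also characterize the rates that can be reached without any knowledge of $\e$. Up to constants in the exponents, all these rates are attained by an explicit scheme based on a symmetric hyperbolic system. This scheme applies to measurable non-symmetric coefficients, is consistent for every H-convergent sequence, and has the central limit rate for finite range of dependence.

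\vspace{10pt}
\noindent{\bf Keywords:} numerical homogenization, resonance error, correctors, lower bounds, periodic, almost periodic, random.
\end{minipage}
\end{center}

\bigskip
\tableofcontents

\section{Introduction}

\noindent Numerical homogenization replaces an equation with rapidly varying coefficients by a coarse model that is computed from small samples of the medium. The model problem is to find $u_\e\in H^1_0(D)$ such that
\begin{equation}\label{eq:model}
-\nabla\cdot A_\e\nabla u_\e\,=\,f\qquad\text{in }D,
\end{equation}
where $A_\e$ is uniformly elliptic and oscillates at scale $\e$. The homogenized matrix at a point $x$, and the correctors that describe the oscillations of $\nabla u_\e$, are estimated from the values of $A_\e$ in a window $B_\rho(x)$. Even for periodic media the window does not fit the period, which is unknown. The resulting error is the resonance error, a function of $\e/\rho$. As the cost of a sample grows like $(\rho/\e)^d$ or faster, one wants to know how quickly this error can decay.

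\medskip
\noindent Rescale the window to the unit ball, so that $\e$ now stands for $\e/\rho$. We call \emph{scheme} any map $\calA$ that assigns a matrix to a coefficient field on $B_1$. Its error on a class $\calF$ of fields is
\[
\calE(\calA,\calF)\,:=\,\sup_{A\in\calF}|\calA(A|_{B_1})-A_\ho|.
\]
The benchmark is the class $\calP_\e$ of periodic fields with periods at most $\e$. Cell problems with classical boundary conditions give an error of order $\e$, see \cite{HW,EMZ,MY}. Filtering the cell problem gives $\e^2$ \cite{BL}, and adding a zero-order term gives $\e^4|\log\e|^8$ \cite{G11}. Gloria and Habibi combined the zero-order term with $k$ levels of Richardson extrapolation and a filter of order $p$. On a box of $R\sim\e^{-1}$ periods, with an averaging region of size $L\sim R-L\sim R$, they obtained the bound
\begin{equation}\label{eq:GH}
C_{k,p}\Big(L^{-(p+1)}+T^{-2k}+T^{\frac14}\exp\big(-c\,(R-L)/\sqrt{2^{k-1}T}\big)\Big)
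\end{equation}
for periodic coefficients and for Kozlov's class of almost periodic coefficients \cite[Theorems~8 and~9]{GH}. For $T\sim R$ this is $C_q\e^q$ with $q$ arbitrary. Their method takes $\e$ as an input, is shown to be consistent for locally stationary ergodic media, and is unconditionally elliptic for symmetric coefficients.

\medskip
\noindent Arbitrary algebraic orders were later obtained with a wave equation by Arjmand and Runborg \cite{AR}, and with parabolic and modified elliptic cell problems by Abdulle, Arjmand and Paganoni \cite{AAP1,AAP2}; see also \cite{CDE}. The works \cite{AAP1,AAP2} are the closest to ours. For symmetric periodic coefficients with some extra regularity they make the boundary and truncation errors exponentially small, while their total bound keeps an algebraic averaging term. The optimal decay of the resonance error is stated as an open problem in \cite{AAP2}. The lower bounds that we know of concern particular methods.

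\medskip
\noindent The purpose of this article is to solve that problem. Call a scheme \emph{regular} if it is Lipschitz in $L^\infty$ and has a first-order expansion at one constant matrix (Definition~\ref{def:regular}). The usual schemes based on linear cell problems are regular. Our main result, Theorem~\ref{th:optimal}, has three parts.
\begin{enumerate}
\item For measurable, possibly non-symmetric periodic coefficients, and a fixed large regularity constant,
\begin{equation}\label{eq:intro-main}
e^{-4\pi/\e}\,\lesssim\,\inf_{\calA\text{ regular}}\calE(\calA,\calP_\e)\,\lesssim\,\e^{-(d+2)}e^{-4\pi/\e}.
\end{equation}
\item For almost periodic coefficients with frequency group $G$ and Fourier coefficients summable against a weight $e^{w}$, the optimal error lies, up to prefactors, between $e^{-2\Psi(1/\e)}$ and $e^{-c\Psi(1/\e)}$, where
\[
\Psi(R)\,=\,\min_{k\in G\setminus\{0\}}\big(w(k)+R|k|\big).
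\]
No arithmetic condition on $G$ is needed.
\item A single regular scheme, chosen independently of $\e$, can have error $O(\omega(\e))$ on $\calP_\e$ for all $\e$ if and only if $\int_0^1\log(1/\omega(\e))\,d\e<\infty$.
\end{enumerate}
Regularity cannot be weakened to Lipschitz continuity in the lower bounds: there is a Lipschitz scheme with no resonance error at all (Proposition~\ref{prop:exact}).

\medskip
\noindent The upper bounds in (2) and (3), and the bound $e^{-c/\e}$ in the periodic case, come from one explicit method. With $S$ the symmetric part of $A$, we solve on the window
\begin{equation}\label{eq:wave}
S\,\partial_tE=A^*\nabla u+\nabla\cdot\sigma,\qquad \partial_tu=\nabla\cdot AE,\qquad \partial_t\sigma=\nabla\times E,
\end{equation}
and average $E$ in time and space against a suitable filter. This system is symmetric hyperbolic even when $A$ is not symmetric, and its steady states $(E,0,0)$ are exactly the gradients of $A$-harmonic functions. The method approximates correctors at the same rate as homogenized coefficients, always returns an elliptic matrix, and is consistent for all H-convergent sequences. For finite range of dependence it reproduces the known rate $\e^{d/2}$ of \cite{GO,Mou}. For periodic media we also reach $e^{-c/\e}$ with elliptic solves only.

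\medskip
\noindent The constant $4\pi$ in \eqref{eq:intro-main} is attained by a scheme that searches for the period and is not meant for computation. We do not know whether linear cell problems can attain it. We do not study the discretization of the cell problems.

\medskip
\noindent Several ingredients are borrowed. Time averages of waves come from \cite{AR} and from the functional calculus of \cite{CGT}. The operator behind \eqref{eq:wave} is a perturbed Dirac operator in the spirit of \cite{AKM}, and is a first-order form of the symmetrization of \cite{CG,AM}. Our filters are Ingham's infinite convolutions \cite{Ing} and the Kaiser window \cite{KS}, and the lower bounds rest on the extremal principle behind Dolph's filter \cite{Dol}. For the average of a given quasi-periodic function, stretched exponential rates are proved in \cite{TL}, and data-dependent filters are used in \cite{RB}.

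\medskip
\noindent Section~\ref{sec:scheme} introduces the method and proves its consistency and its rates. Section~\ref{sec:optimal} contains the lower bounds and the main theorem. Section~\ref{sec:hmm} returns to \eqref{eq:model}.

\medskip
\noindent Our notation is the following.
\begin{itemize}
\item $d\ge2$, $B_r(x)$ is the ball of radius $r$ centered at $x$, and $B_r=B_r(0)$.
\item $A^*$ is the transpose of $A$, $S=\frac12(A+A^*)$, and $|A|$ is the operator norm. We write $\|\cdot\|_\infty$ for the norm of $L^\infty(B_1)$.
\item $\Pi_\calC$ is the projection, in the Frobenius norm, on a closed convex set $\calC$ of matrices.
\item $(\nabla\times E)_{jk}=\partial_jE_k-\partial_kE_j$. For a skew-symmetric field $\sigma$ we set $(\nabla\cdot\sigma)_k=\sum_j\partial_j\sigma_{jk}$ and $|\sigma|^2=\sum_{j<k}\sigma_{jk}^2$.
\item The constants $c,C$, and those implicit in $\lesssim$, depend only on $d$ and the ellipticity constant $\alpha$ unless we say otherwise. For almost periodic fields they may also depend on the data $w,\beta$ of Definition~\ref{def:ap}. They never depend on $\e$ or on the filter.
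\end{itemize}

\section{Correctors, homogenized coefficients, and a hyperbolic cell problem}\label{sec:scheme}

\subsection{Classes of coefficients}

Fix $0<\alpha<1$ and let
\[
\calM:=\{A\in\R^{d\times d}:\ \xi\cdot A\xi\ge\alpha|\xi|^2\text{ and }\xi\cdot A\xi\ge|A\xi|^2\text{ for all }\xi\in\R^d\}.
\]
Any uniformly elliptic bounded field takes values in such a set after multiplication by a constant. The set $\calM$ is compact, convex and stable under transposition, and $A_0:=\frac{1+\alpha}2\Id$ is an interior point. On $\calM$-valued fields, H-convergence is compact, metrizable, local, stable under transposition, and implied by $L^1$ convergence; see \cite{Tar}.

\begin{defi}[Periodic fields]
For $0<\e\le1$, $\calP_\e$ is the set of measurable $A:\R^d\to\calM$ that are invariant under a lattice $\Gamma=\Z z_1+\dots+\Z z_d$, for some linearly independent vectors $z_i$ of length at most $\e$.\qed
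\end{defi}
\noindent A non-zero frequency $k$ of a $\Gamma$-periodic function has $k\cdot z_i\in2\pi\Z\setminus\{0\}$ for some $i$. Hence
\begin{equation}\label{eq:gap}
|k|\ge2\pi/\e.
\end{equation}

\begin{defi}[Almost periodic fields]\label{def:ap}
Let $G\neq\{0\}$ be a countable subgroup of $\R^d$ and let $\beta\ge1$. Let $w:G\to[0,\infty)$ be even and subadditive, with $w(0)=0$ and $\sum_{k\in G}e^{-\delta w(k)}<\infty$ for all $\delta>0$. For $0<\e\le1$, $\calQ_\e$ is the set of fields $A:\R^d\to\calM$ of the form
\[
A(x)=\sum_{k\in G}\hat A(k)e^{ik\cdot x/\e'},\qquad 0<\e'\le\e,\qquad\sum_{k\in G}e^{w(k)}|\hat A(k)|\le\beta.
\]
We set $\Psi(R):=\min_{k\in G\setminus\{0\}}(w(k)+R|k|)$.\qed
\end{defi}

\begin{rem}\label{rem:dioph}
Let $G$ be generated by $M\ge d$ rationally independent vectors, and let $w$ be a multiple of the word length. This covers analytic quasi-periodic fields, and in particular trigonometric polynomials, as in Kozlov's class. If $|k|\gtrsim w(k)^{-\tau}$ on $G\setminus\{0\}$, then $\Psi(R)\gtrsim R^{1/(1+\tau)}$ for $R\ge1$, while the pigeonhole principle always gives $\Psi(R)\lesssim R^{d/M}$. For the symmetric almost periodic test case of \cite{GH} one has $d=2$, $M=4$ and $\tau=1$, so $\Psi(R)$ is of order $\sqrt R$.\qed
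\end{rem}

\noindent We recall some facts that hold for periodic, almost periodic and stationary ergodic fields \cite{JKO}. Let $\expec{\cdot}$ be the spatial mean or the expectation. A field is \emph{potential} if it is curl-free with mean zero. For each $\xi$ there is a unique potential field $\nabla\phi_\xi$ with $\nabla\cdot A(\xi+\nabla\phi_\xi)=0$. Define the matrix field $Y$ by $Y\xi=\xi+\nabla\phi_\xi$. Potential and divergence-free fields are orthogonal, so
\[
\expec{Y}=\Id,\qquad A_\ho=\expec{AY}=\expec{Y^*AY},\qquad S_\ho:=\tfrac12(A_\ho+A_\ho^*)=\expec{Y^*SY}.
\]
The projection $\Proj$ on $\{Y\xi:\xi\in\R^d\}$ that is orthogonal for $\expec{h\cdot Sh'}$ therefore satisfies
\begin{equation}\label{eq:proj}
\Proj h=YS_\ho^{-1}\expec{Y^*Sh},\qquad \Proj(S^{-1}\xi)=YS_\ho^{-1}\xi.
\end{equation}

\subsection{The scheme}

Fix a smooth radial probability density $b$ supported in $B_{1/4}$. Set $b_r=r^{-d}b(\cdot/r)$, and let $b_0$ be the Dirac mass.

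\begin{defi}[Filters]
A filter is a density $\mu=b*b_{a_1}*b_{a_2}*\cdots$, where $a_1\ge a_2\ge\dots\ge0$ and $\sum_ja_j\le1$. Its counting function is $N_\mu(r):=\#\{j:a_j\ge1/r\}$. The filter is \emph{tuned to} $r$ if the first $\lfloor r\rfloor$ terms $a_j$ equal $1/\lfloor r\rfloor$ and the others vanish.\qed
\end{defi}
\noindent Filters are even and supported in $\overline B_{1/2}$. We always have $N_\mu(r)\le r$, and $N_\mu(r)\ge r-1$ if $\mu$ is tuned to $r$. Putting all derivatives on the factor $b$ shows that the filters form a bounded set in $C^\infty$. Putting one derivative on each factor $b_{a_j}$ gives
\begin{equation}\label{eq:filter}
\|\partial^\gamma\mu\|_{\infty}\lesssim(Cr)^{|\gamma|}\qquad\text{for all multi-indices with }|\gamma|\le N_\mu(r).
\end{equation}

\medskip
\noindent Let $A\in L^\infty(B_1,\calM)$. We extend $A$ by $A_0$ outside $B_1$, and we extend all data by zero. Vector fields $E\in L^2(\R^d)$ carry the scalar product $(E,E')_S=\int E\cdot SE'$. Pairs $U=(u,\sigma)$, with $u$ scalar and $\sigma$ skew-symmetric, carry the usual scalar product of $L^2$. On $\calV=\{U\in L^2:\nabla u,\nabla\cdot\sigma\in L^2\}$ define
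\[
\calT U:=-S^{-1}(A^*\nabla u+\nabla\cdot\sigma).
\]
Since $\int\nabla u\cdot(\nabla\cdot\sigma)=0$, testing with $\nabla u$ shows that $\|\calT U\|_{L^2}$ is comparable to $\|\nabla u\|_{L^2}+\|\nabla\cdot\sigma\|_{L^2}$. So $\calT$ is closed. Test functions are dense in $\calV$, so the adjoint of $\calT$ is
\[
\calD E:=(\nabla\cdot AE,\nabla\times E),
\]
with its maximal domain. It follows that $\calL:=\calT\calD$ is self-adjoint and non-negative, and that $J(E,U):=(-\calT U,\calD E)$ is skew-adjoint. The unitary group $e^{tJ}$ solves \eqref{eq:wave}, and the first component of $e^{tJ}(h,0)$ is $\cos(t\sqrt\calL)h$. With $t_0:=\sqrt\alpha/4$, put
\[
W_mh:=\int\partial_1^{2m}\mu(y)\cos(t_0y_1\sqrt\calL)h\,dy,\qquad m\ge0.
\]

\begin{defi}[Approximate correctors and homogenized coefficients]\label{def:scheme}
Let $E_\mu$ be the matrix field given by $E_\mu\xi=W_0(S^{-1}\xi)$, and let $\calC=\{B:\xi\cdot B\xi\ge\frac12|\xi|^2\text{ for all }\xi\}$. We set
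\[
\Theta:=\Big(\Pi_\calC\int\mu E_\mu\Big)^{-1},\qquad X_\mu(A):=E_\mu\Theta,\qquad\calA_\mu(A):=\Pi_\calM\int\mu AX_\mu(A).
\]
If $A$ has correctors, its total error is
\[
\err_\mu(A):=|\calA_\mu(A)-A_\ho|+\|X_\mu(A)-Y\|_{L^2(B_{1/2})}.\tag*{\qed}
\]
\end{defi}
\noindent The projections are safeguards. They are inactive when $\int\mu E_\mu$ is close to $S_\ho^{-1}$ and $\int\mu AX_\mu$ lies in $\calM$. The following lemma collects what we need about \eqref{eq:wave}. We write $U\in\calV(B_1)$ if $u,\nabla u,\sigma,\nabla\cdot\sigma\in L^2(B_1)$.

\begin{lemma}\label{lem:local}
Let $h\in L^2(B_1)$ and $U\in\calV(B_1)$. Then
\begin{itemize}
\item[(i)] $\|W_mh\|_{L^2(B_{1/2})}\lesssim\|\partial_1^{2m}\mu\|_\infty\|h\|_{L^2(B_1)}$;
\item[(ii)] if $\calD h=0$ in $B_1$, then $W_0h=h$ in $B_{1/2}$;
\item[(iii)] $\|W_0\calT U\|_{L^2(B_{1/2})}\lesssim\|U\|_{L^2(B_1)}$;
\item[(iv)] if $\calD h\in\calV(B_1)$, then $W_m\calL h=-t_0^{-2}W_{m+1}h$ in $B_{1/2}$.
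\end{itemize}
Here $\calT$, $\calD$ and $\calL$ act in $B_1$ in the sense of distributions.\qed
\end{lemma}

\begin{proof}
Statement (i) follows from unitarity. If $\chi$ is bounded and Lipschitz, the commutator $[\calD,\chi]$ is a multiplication operator with
\[
|[\calD,\chi]E|^2\le|\nabla\chi|^2(|AE|^2+|E|^2)\le\tfrac2\alpha|\nabla\chi|^2E\cdot SE.
\]
Take $\chi=e^{\gamma\psi}$ with $\psi=(\frac34-|x|)_+$ and $\gamma>0$. A solution $V=(E,U)$ of \eqref{eq:wave} with data in the domain of $J$ satisfies
\[
\Big|\frac d{dt}\|\chi V\|^2\Big|=2\big|(U,[\calD,\chi^2]E)\big|\le2\gamma\sqrt{2/\alpha}\,\|\chi V\|^2.
\]
By Gronwall's lemma and density, $\|\chi V(t)\|\le e^{\gamma\sqrt{2/\alpha}|t|}\|\chi V(0)\|$ for all data in $L^2$. Let $\gamma\uparrow\infty$. We find that for $|t|\le t_0/2$ the restriction of $V(t)$ to $B_{1/2}$ depends only on the restriction of $V(0)$ to $B_{3/4}$.

Now let $V=(E,U)$ with $E,\calD E\in L^2(B_1)$ and $U\in\calV(B_1)$. Multiplying $V$ by a cut-off function in $C_c^\infty(B_1)$ that equals $1$ on $B_{7/8}$ puts it in the domain of $J$. By the previous paragraph,
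\[
\partial_te^{tJ}V=e^{tJ}JV\qquad\text{in }B_{1/2},\text{ for }|t|\le t_0/2.
\]
For $V=(h,0)$ this gives (ii). For $V=(0,U)$ it gives (iii) after one integration by parts in $y_1$. Applying it to $(h,0)$ and to $(0,\calD h)$, and integrating by parts twice, gives (iv).
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $\bar A\in\calM$ have symmetric part $\bar S$, and let $Y\in L^2(B_1,\R^{d\times d})$ be arbitrary. Then
\begin{multline*}
|\calA_\mu(A)-\bar A|+\|X_\mu(A)-Y\|_{L^2(B_{1/2})}\\
\lesssim\|E_\mu-Y\bar S^{-1}\|_{L^2(B_{1/2})}+\Big|\int\mu Y-\Id\Big|+\Big|\int\mu AY-\bar A\Big|.\tag*{\qed}
\end{multline*}
\end{lemma}

\begin{proof}
Call the right-hand side $\eta$. Then $|\int\mu E_\mu-\bar S^{-1}|\lesssim\eta$. Since $\bar S^{-1}\in\calC$ and inversion is Lipschitz on $\calC$, we get $|\Theta-\bar S|\lesssim\eta$. By Lemma~\ref{lem:local}(i), $\|E_\mu\|_{L^2(B_{1/2})}\lesssim1$. The identity $X_\mu-Y=E_\mu(\Theta-\bar S)+(E_\mu-Y\bar S^{-1})\bar S$ thus bounds $X_\mu-Y$ by $C\eta$ in $L^2(B_{1/2})$. Hence $|\int\mu AX_\mu-\bar A|\lesssim\eta$, and $\Pi_\calM$ is a contraction that fixes $\bar A$.
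\end{proof}

\subsection{Consistency}

\begin{theo}\label{th:consistent}
Let $A_j\in L^\infty(B_1,\calM)$ H-converge to a constant matrix $\bar A$, and let $\mu_j$ be any filters. Let $Y_j\xi$ be the gradient of the $A_j$-harmonic function in $B_1$ with boundary values $\xi\cdot x$. Then $\calA_{\mu_j}(A_j)\to\bar A$, and $X_{\mu_j}(A_j)-Y_j\to0$ in $L^2(B_{1/2})$.\qed
\end{theo}

\begin{proof}
We have $Y_j\rightharpoonup\Id$ and $A_jY_j\rightharpoonup\bar A$ in $L^2(B_1)$, and the filters form a precompact set in $L^2$. So the last two terms in Lemma~\ref{lem:reduction} tend to zero.

For the first term, fix $\xi$ and set $\zeta=\bar S^{-1}\xi$. Let $v_j,v_j'\in\zeta\cdot x+H^1_0(B_1)$ be harmonic for $A_j$ and for $A_j^*$, respectively. Then $u_j:=\frac12(v_j-v_j')$ tends to zero in $L^2(B_1)$. The field
\[
g_j:=\tfrac12(A_j\nabla v_j+A_j^*\nabla v_j')-\xi
\]
is divergence-free and converges weakly to $\bar S\zeta-\xi=0$. Solving a Neumann problem in $B_2\setminus B_1$ extends it to a divergence-free field on $\R^d$ supported in $\overline B_2$. Put $\sigma_j=\nabla\times\triangle^{-1}g_j$, so that $\nabla\cdot\sigma_j=g_j$. The map $g_j\mapsto\sigma_j$ is linear and bounded from $L^2(B_1)$ to $H^1(B_1)$, so $\sigma_j\to0$ in $L^2(B_1)$. Now $S_j\nabla v_j-\xi=A_j^*\nabla u_j+g_j$, that is,
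\[
S_j^{-1}\xi=\nabla v_j+\calT_j(u_j,\sigma_j).
\]
By Lemma~\ref{lem:local}(ii) and (iii), $E_{\mu_j}\xi-\nabla v_j\to0$ in $L^2(B_{1/2})$. Since $\nabla v_j=Y_j\bar S^{-1}\xi$, this finishes the proof.
\end{proof}

\subsection{Rates for periodic and almost periodic coefficients}

\begin{theo}\label{th:upper}
There is $c>0$ such that, for every filter $\mu$ and all $0<\e\le1$,
\begin{align}
\err_\mu(A)&\lesssim\exp\big(-N_\mu(c/\e)\big)&&\text{for all }A\in\calP_\e,\label{eq:up-per}\\
\err_\mu(A)&\lesssim\exp\big(-N_\mu(c\Psi(1/\e))\big)&&\text{for all }A\in\calQ_\e.\label{eq:up-ap}
\end{align}
With tuned filters the right-hand sides become $e^{-c/\e}$ and $e^{-c\Psi(1/\e)}$.\qed
\end{theo}

\begin{proof}
We treat both cases at once, in four steps.

\step{1} A space of fields with an approximate spectral gap.

\noindent In the periodic case, let $\calH$ be the space of $\Gamma$-periodic fields with norm $\|h\|_\calH=\expec{|h|^2}^{1/2}$. Set $\lambda=2\pi/\e$, $\delta=1$, $h^\flat=h-\expec h$ and $h^\sharp=0$.

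In the almost periodic case, set $\lambda=\frac12\Psi(1/\e)$ and $\delta=\frac\alpha{2\beta}$. Let $\calH$ consist of the series $h=\sum_{k\in G}\hat h(k)e^{ik\cdot x/\e'}$ with
\[
\|h\|_\calH^2:=\sum_{k\in G}e^{2\delta w(k)}|\hat h(k)|^2<\infty.
\]
Let $h^\flat$ collect the modes $k\ne0$ with $w(k)\le\lambda$, and let $h^\sharp$ collect those with $w(k)>\lambda$.

In both cases $h=\expec h+h^\flat+h^\sharp$, and the following hold.
\begin{itemize}
\item[(a)] $\|h\|_{L^2(B_1)}\lesssim\|h\|_\calH$ and $\|h^\sharp\|_{L^2(B_1)}\lesssim e^{-\delta\lambda/2}\|h\|_\calH$.
\item[(b)] $\|\triangle^{-1}h^\flat\|_\calH\le\lambda^{-2}\|h\|_\calH$.
\item[(c)] Multiplication by $A$, $A^*$ or $S$ is bounded on $\calH$, and coercive with constant $\alpha/2$.
\end{itemize}
In the periodic case, (a) holds because a cell has diameter at most $d$, (b) is \eqref{eq:gap}, and (c) is clear. In the almost periodic case, (a) follows from the Cauchy--Schwarz inequality and $\sum e^{-\delta w}<\infty$. For (b), the modes of $h^\flat$ satisfy $|k|/\e'\ge\Psi(1/\e)-w(k)\ge\lambda$. For (c), multiplication by $A$ is a convolution on $\ell^2(G)$, of norm at most $1$ and coercive with constant $\alpha$ by Parseval's identity. Conjugating it by $e^{\delta w}$ changes its kernel by at most
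\[
|e^{\delta(w(k)-w(k'))}-1|\,|\hat A(k-k')|\le\delta e^{w(k-k')}|\hat A(k-k')|.
\]
This is a perturbation of norm at most $\delta\beta=\alpha/2$.

By (c), $S^{-1}$ is bounded on $\calH$. The potential fields form a closed subspace of $\calH$, whose orthogonal complement consists of the divergence-free fields. So the Lax--Milgram theorem gives:
\begin{itemize}
\item[(d)] For $g\in\calH$ there is a potential $p\in\calH$ with $\nabla\cdot(Ap+g)=0$ and $\|p\|_\calH\lesssim\|g\|_\calH$. The same holds for $A^*$.
\end{itemize}
In particular $\|Y\|_\calH\lesssim1$, and $\Proj$ is bounded on $\calH$.

\step{2} Approximate inversion of $\calL$.

\noindent Let $h\in\calH$ with $\Proj h=0$. We claim that there are $Z$ and $h'\in\calH$, with $\Proj h'=0$ and $\calD h'\in\calV(B_1)$, such that
\begin{equation}\label{eq:invert}
h=Z-\calL h',\qquad\|Z\|_{L^2(B_1)}\lesssim e^{-\delta\lambda/2}\|h\|_\calH,\qquad\|h'\|_\calH\lesssim\lambda^{-2}\|h\|_\calH.
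\end{equation}
By (d), write $Sh=A^*p+g$ with $p$ potential, $g$ divergence-free, and $\|p\|_\calH+\|g\|_\calH\lesssim\|h\|_\calH$. The mean of $g$ vanishes, because
\[
\expec g=\expec{Y^*g}=\expec{Y^*Sh}-\expec{(AY)^*p}=0.
\]
Set $v=\triangle^{-1}p^\flat$, $v'=\triangle^{-1}g^\flat$ and $U=(\nabla\cdot v,\nabla\times v')$. Then $U\in\calV(B_1)$. Since $v$ is curl-free and $v'$ is divergence-free, $\calT U=-S^{-1}(A^*p^\flat+g^\flat)$. Use (d) again to find a potential $p'$ with $\nabla\cdot(A(v'+p')-v)=0$, and let $h'=(1-\Proj)(v'+p')$. Then $\calD h'=U$. So the identity in \eqref{eq:invert} holds with $Z=S^{-1}(A^*p^\sharp+g^\sharp)$, and the estimates follow from (a), (b) and (d).

\step{3} The error in $E_\mu$.

\noindent Let $|\xi|=1$ and $h_0=(1-\Proj)S^{-1}\xi$. By \eqref{eq:proj} and Lemma~\ref{lem:local}(ii), $E_\mu\xi-YS_\ho^{-1}\xi=W_0h_0$ in $B_{1/2}$. Iterating Step~2 gives $h_j=Z_j-\calL h_{j+1}$ with $\|h_j\|_\calH\lesssim(C/\lambda)^{2j}$. By Lemma~\ref{lem:local}(iv),
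\[
W_0h_0=\sum_{j=0}^{m-1}t_0^{-2j}W_jZ_j+t_0^{-2m}W_mh_m\qquad\text{in }B_{1/2}.
\]
Take $r=c_1\lambda$ and $m=\lfloor N_\mu(r)/2\rfloor$, where $c_1\le\delta/2$ is a small constant. For $j\le m$, \eqref{eq:filter} yields
\[
t_0^{-2j}\|\partial_1^{2j}\mu\|_\infty\|h_j\|_\calH\lesssim(Cc_1)^{2j}\le e^{-2j}.
\]
With Lemma~\ref{lem:local}(i), and since $N_\mu(r)\le r\le\delta\lambda/2$, we conclude that
\[
\|W_0h_0\|_{L^2(B_{1/2})}\lesssim e^{-\delta\lambda/2}+e^{-2m}\lesssim e^{-N_\mu(r)}.
\]

\step{4} The averaging error.

\noindent For $h\in\calH$, integration by parts, (a), (b) and \eqref{eq:filter} give
\begin{equation}\label{eq:average}
\Big|\int\mu h-\expec h\Big|\le\Big|\int(\triangle^m\mu)(\triangle^{-m}h^\flat)\Big|+\Big|\int\mu h^\sharp\Big|\lesssim e^{-N_\mu(r)}\|h\|_\calH,
\end{equation}
again for $c_1$ small. Apply this to $Y$ and $AY$, and conclude with Lemma~\ref{lem:reduction}.
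\end{proof}

\noindent For periodic media and known $\e$, the hyperbolic system can be avoided. The extrapolation in \cite{GH} amounts to implicit Euler steps whose lengths double. We take many steps of equal length instead, in line with the parabolic methods of \cite{Mou,AAP1}.

\begin{prop}\label{prop:elliptic}
Let $A\in\calP_\e$ and $|\xi|=1$. Set $\varphi_0=0$, and let $\varphi_j\in H^1_0(B_1)$ solve
\[
\e^{-2}(\varphi_j-\varphi_{j-1})-\nabla\cdot A(\xi+\nabla\varphi_j)=0\qquad\text{in }B_1.
\]
There are $c,c'>0$ such that, for $m=\lfloor c/\e\rfloor$ and $\mu$ tuned to $c/\e$,
\[
\|\nabla\varphi_m-\nabla\phi_\xi\|_{L^2(B_{1/2})}+\Big|\int\mu A(\xi+\nabla\varphi_m)-A_\ho\xi\Big|\lesssim e^{-c'/\e}.\tag*{\qed}
\]
\end{prop}

\begin{proof}
Let $\psi_j$ be the periodic solutions of the same recursion, with $\psi_0=0$, and normalize $\expec{\phi_\xi}=0$. The difference $\psi_j-\phi_\xi$ has mean zero and solves the recursion without the term $\xi$. By \eqref{eq:gap}, its $L^2$ norm is initially $O(\e)$ and contracts by the factor $\theta=(1+4\pi^2\alpha)^{-1}$ at each step. The energy estimate then gives $\|\psi_j-\phi_\xi\|_{H^1(B_1)}\lesssim\theta^j$.

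Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. The functions $v_j=\varphi_j-\chi\psi_j\in H^1_0(B_1)$ satisfy $v_0=0$ and
\[
\e^{-2}(v_j-v_{j-1})-\nabla\cdot A\nabla v_j=\nabla\chi\cdot A(\xi+\nabla\psi_j)+\nabla\cdot\big((1-\chi)A\xi+\psi_jA\nabla\chi\big).
\]
The source fields are bounded in $L^2$ and vanish on $B_{3/4}$. Let $\gamma=\sqrt\alpha/2$ and $n_j^2=\int e^{-2\gamma|x|/\e}(\e^{-2}v_j^2+|\nabla v_j|^2)$. Testing with $e^{-2\gamma|x|/\e}v_j$ gives $n_j\le Cn_{j-1}+Ce^{-3\gamma/(4\e)}$. Hence
\[
\|\nabla v_m\|_{L^2(B_{1/2})}\le e^{\gamma/(2\e)}n_m\le C^me^{-\gamma/(4\e)}.
\]
For $c$ small this proves the first bound. The second follows from the first and \eqref{eq:average}.
\end{proof}

\subsection{Rate for random coefficients}

We use two estimates of Gloria and Otto \cite[Corollaries~1 and~4]{GO}. Let $\mathbf a$ be a stationary, pointwise uniformly elliptic coefficient field of an equation or a system, with unit range of dependence, and let $\mathbf e$ be a constant gradient.
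\begin{itemize}
\item[(GO1)] Gaussian averages at scale $R\ge1$ of the gradient of the corrector, and of its centered flux, have second moments $O(R^{-d})$.
\item[(GO2)] If $\Phi$ is the stationary solution of $\partial_\tau\Phi=\nabla\cdot\mathbf a(\mathbf e+\nabla\Phi)$ with $\Phi(0)=0$, then $\expec{|\nabla\partial_\tau\Phi(\tau)|^2}=O(\tau^{-2-d/2})$ for $\tau\ge1$.
\end{itemize}

\begin{theo}\label{th:random}
Let $A$ be a stationary $\calM$-valued random field with unit range of dependence. For every filter $\mu$ and all $0<\e\le1$,
\[
\expec{\err_\mu(A(\cdot/\e))^2}^{1/2}\lesssim\e^{d/2}.\tag*{\qed}
\]
\end{theo}

\begin{proof}
We estimate the three terms of Lemma~\ref{lem:reduction}.

\step{1} The averaging errors.

\noindent By (GO1), the Bochner spectral measures of the entries of $Y-\Id$ and $AY-A_\ho$ give mass $O(r^d)$ to $B_r$ when $r\le1$. The same holds for $r>1$, since their total mass is bounded. As $|\hat\mu(k)|\lesssim(1+|k|)^{-d}$, the $\mu$-averages of the rescaled fields have second moments $O(\e^d)$.

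\step{2} The bottom of the spectrum of $\calL$.

\noindent Define $\calT,\calD,\calL$ on square integrable stationary fields, with expectations in place of integrals. The kernel of $\calL$ is the range of $\Proj$. Let $\nu$ be the spectral measure of $\calL$ for $h=S^{-1}\xi$, where $|\xi|=1$. We claim that
\begin{equation}\label{eq:spectral}
\nu((0,z])\lesssim z^{d/2}\qquad\text{for all }z>0.
\end{equation}
For $U=(u,\sigma)$ write $p=\nabla u$ and $g=\nabla\cdot\sigma$. Define a symmetric tensor field $\mathbf a$ by
\[
\nabla U\cdot\mathbf a\nabla U=(A^*p+g)\cdot S^{-1}(A^*p+g)-2p\cdot g+\gamma(|\nabla\sigma|^2-|g|^2).
\]
With $N=A-S$, the first two terms add up to $p\cdot Sp+(g-Np)\cdot S^{-1}(g-Np)$, which is at least $c(|p|^2+|g|^2)$. For $\gamma=c$ the field $\mathbf a$ is thus pointwise uniformly elliptic, and it has unit range of dependence. The term $p\cdot g$ is a null Lagrangian. The last term contributes $\gamma(\triangle\sigma-\nabla\times(\nabla\cdot\sigma))$ to $\nabla\cdot\mathbf a\nabla U$, and this vanishes when $\sigma$ is a curl.

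Let $\mathbf e$ be the gradient of the pair $u=0$, $\sigma_{jk}=(x_j\xi_k-x_k\xi_j)/(d-1)$, for which $g=\xi$. Set $\Phi(\tau)=\calD\int_0^\tau e^{-s\calL}h\,ds$. Its skew-symmetric component is a curl with square integrable divergence, so $\nabla\Phi$ is square integrable. Moreover $\calT\Phi=h-e^{-\tau\calL}h$, and therefore
\[
\partial_\tau\Phi=\calD(h-\calT\Phi)=\nabla\cdot\mathbf a(\mathbf e+\nabla\Phi).
\]
Since $\calL e^{-\tau\calL}h=\calT\partial_\tau\Phi$, (GO2) gives $\int z^2e^{-2\tau z}d\nu(z)\lesssim\tau^{-2-d/2}$ for $\tau\ge1$. Hence $\nu((z/2,z])\lesssim z^{d/2}$ for $z\le1$, and \eqref{eq:spectral} follows by summation.

\step{3} The error in $E_\mu$.

\noindent Replace $A$ by $A(\cdot/\e)$. The bound \eqref{eq:spectral} becomes $\nu((0,z])\lesssim\e^dz^{d/2}$. By \eqref{eq:proj},
\[
h=YS_\ho^{-1}\xi+Z+\calL^dh',\qquad Z=1_{(0,1]}(\calL)h,\qquad h'=\calL^{-d}1_{(1,\infty)}(\calL)h,
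\]
and $\expec{|Z|^2+|h'|^2}\lesssim\e^d$. This decomposition holds in $B_1$ for almost every realization. Lemma~\ref{lem:local}, with (iv) used $d$ times, gives
\[
\|E_\mu\xi-YS_\ho^{-1}\xi\|_{L^2(B_{1/2})}\lesssim\|Z\|_{L^2(B_1)}+\|h'\|_{L^2(B_1)}.
\]
It remains to take second moments.
\end{proof}

\section{Lower bounds and the optimal resonance error}\label{sec:optimal}

\subsection{Regular schemes}

\begin{defi}\label{def:regular}
Let $\Lambda\ge1$. A scheme $\calA:L^\infty(B_1,\calM)\to\R^{d\times d}$ is \emph{$\Lambda$-regular} if there is a linear map $\ell:L^\infty(B_1,\R^{d\times d})\to\R^{d\times d}$ such that, for all $A$ and $A'$,
\begin{align}
|\calA(A)-\calA(A')|&\le\Lambda\|A-A'\|_\infty,\label{eq:lip}\\
|\calA(A)-\calA(A_0)-\ell(A-A_0)|&\le\Lambda\|A-A_0\|_\infty^2.\label{eq:taylor}
\end{align}
It is \emph{regular} if it is $\Lambda$-regular for some $\Lambda$.\qed
\end{defi}
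\noindent The solution of a coercive linear problem is an analytic function of its coefficients, with derivatives controlled by energy estimates. Thus the Dirichlet cell problem and the schemes of \cite{G11,GH} are regular, with $\Lambda$ independent of $\e$. The same is true of our scheme.

\begin{lemma}\label{lem:regular}
All the schemes $\calA_\mu$ are $\Lambda$-regular, with $\Lambda$ depending only on $d$ and $\alpha$.\qed
\end{lemma}

\begin{proof}
Let $A$ vary in the $\alpha/2$-neighborhood of $L^\infty(B_1,\calM)$, which is convex. The resolvent $P=(1+\calL)^{-1}$ is given by $Ph=h-\calT U$, where $U\in\calV$ solves
\[
(U,U')+(\calT U,\calT U')_S=(h,\calT U')_S\qquad\text{for all }U'\in\calV.
\]
The space $\calV$ does not depend on $A$, and this problem is uniformly coercive and analytic in $A$. So $A\mapsto P$ has bounded first and second derivatives, as a map into the bounded operators on $L^2$.

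We have $W_0=F(\calL)$ with $F(z)=\int\mu(y)\cos(t_0y_1\sqrt z)\,dy$. This function is entire, and it decays rapidly on $[0,\infty)$ together with all its derivatives, uniformly in $\mu$. Hence $F(z)=H(\frac1{1+z})$ for $z\ge0$, with $H$ in a bounded subset of $C_c^\infty(\R)$. Therefore $W_0=\frac1{2\pi}\int\hat H(s)e^{isP}ds$. The operators $e^{isP}$ are unitary for $(\cdot,\cdot)_S$, so they are uniformly bounded on $L^2$. By Duhamel's formula their first two derivatives in $A$ are $O(1+s^2)$. It follows that $A\mapsto E_\mu\in L^2$ has bounded first and second derivatives.

The remaining operations in Definition~\ref{def:scheme} are Lipschitz, which proves \eqref{eq:lip}. For $A=A_0$ we have $E_\mu=A_0^{-1}$ in $B_{1/2}$, so both projections act at interior points. They are then inactive for $\|A-A_0\|_\infty\le c$, where \eqref{eq:taylor} follows from Taylor's formula. For the other $A$ it follows from \eqref{eq:lip}.
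\end{proof}

\subsection{The main theorem}

Let $\calE^*_\Lambda(\calF)$ be the infimum of $\calE(\calA,\calF)$ over all $\Lambda$-regular schemes. The scheme may be chosen with full knowledge of the class $\calF$.

\begin{theo}\label{th:optimal}
There is $\Lambda_0=\Lambda_0(d,\alpha)$ such that the following statements hold for $\Lambda\ge\Lambda_0$.
\begin{itemize}
\item[(i)] For all $0<\e\le1$,
\[
\frac{1-\alpha}{32\Lambda}\,e^{-4\pi/\e}\,\le\,\calE^*_\Lambda(\calP_\e)\,\lesssim\,\e^{-(d+2)}e^{-4\pi/\e}.
\]
\item[(ii)] For all $G,w,\beta$ as in Definition~\ref{def:ap} and all $0<\e\le1$,
\[
\frac{1-\alpha}{32\Lambda}\,e^{-2\Psi(1/\e)}\,\le\,\calE^*_\Lambda(\calQ_\e)\,\lesssim\,e^{-c\Psi(1/\e)}.
\]
\item[(iii)] Let $\omega:(0,1]\to(0,1]$ be non-decreasing. There is a regular scheme $\calA$, independent of $\e$, with $\sup_{0<\e\le1}\calE(\calA,\calP_\e)/\omega(\e)<\infty$ if and only if
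\begin{equation}\label{eq:logint}
\int_0^1\log\frac1{\omega(\e)}\,d\e<\infty.
\end{equation}
\end{itemize}
The upper bounds in (ii) and (iii) are attained by schemes $\calA_\mu$.\qed
\end{theo}

\begin{rem}
By (i), $\e\log\calE^*_\Lambda(\calP_\e)\to-4\pi$ as $\e\downarrow0$, whatever the dimension and the contrast. Even $\Lambda=e^{C/\e}$ would not allow a super-exponential rate. By (iii), a method that is not given $\e$ can have error $O(\exp(-\e^{-1}|\log\e|^{-s}))$ as $\e\downarrow0$ if $s>1$, but not if $s\le1$. By (ii) and Remark~\ref{rem:dioph}, the optimal error in a class containing the almost periodic test case of \cite{GH} lies between $\exp(-C\e^{-1/2})$ and $\exp(-c\e^{-1/2})$ for small $\e$.\qed
\end{rem}

\noindent The upper bound in (i) uses the next result. It also shows that \eqref{eq:taylor} cannot be omitted from the lower bounds in (i) and (iii).

\begin{prop}\label{prop:exact}
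Let $\e_0=\frac1{100d}$. There is a constant $L$ such that
\begin{equation}\label{eq:lip-hom}
|A_\ho-A'_\ho|\le L\|A-A'\|_\infty\qquad\text{for all }A,A'\in\calP_{\e_0},
\end{equation}
whatever their two lattices. Consequently there is a scheme $\calA^0$ with Lipschitz constant $C$ and $\calE(\calA^0,\calP_{\e_0})=0$.\qed
\end{prop}

\begin{proof}
Put $\eta=\|A-A'\|_\infty$. Let $\Gamma,\Gamma'$ be the lattices, and let $K,K'\subset B_{1/100}$ be the cells spanned by their generators. For unit vectors $\xi,\xi'$, let $\phi$ be the corrector of $A$ in direction $\xi$, and let $\phi'$ be the corrector of $A'^*$ in direction $\xi'$, both with mean zero. Set $q=A(\xi+\nabla\phi)$ and $q'=A'^*(\xi'+\nabla\phi')$. These four fields are bounded in $L^2(B_1)$.

\step{1} A weight adapted to both lattices.

\noindent The function $\zeta=b_{1/4}*\frac{1_K}{|K|}*\frac{1_{K'}}{|K'|}$ is supported in $B_{1/8}$ and bounded in $C^1$. If $h$ is periodic for $\Gamma$ or for $\Gamma'$, then $\int\zeta h=\expec h$ and $\int h\nabla\zeta=0$. Test $\nabla\cdot q=0$ with $\zeta\phi'$ and $\nabla\cdot q'=0$ with $\zeta\phi$. This gives
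\begin{align*}
\xi'\cdot A_\ho\xi&=\int\zeta\,(\xi'+\nabla\phi')\cdot A(\xi+\nabla\phi)+\int\phi'\,\nabla\zeta\cdot q,\\
\xi'\cdot A'_\ho\xi&=\int\zeta\,(\xi'+\nabla\phi')\cdot A'(\xi+\nabla\phi)+\int\phi\,\nabla\zeta\cdot q'.
\end{align*}
The first integrals in the two lines differ by $O(\eta)$.

\step{2} The last integrals are $O(\eta)$.

\noindent Let $z\in\Gamma'\cap B_{1/4}$. Comparison with $A'$ gives $|A(\cdot+z)-A|\le2\eta$ on $K$, and hence on $\R^d$ by $\Gamma$-periodicity. Now $\phi(\cdot+z)$ is the corrector of $A(\cdot+z)$ on the same lattice $\Gamma$. The energy estimate and Poincar\'e's inequality thus give $\|h(\cdot+z)-h\|_{L^2(B_1)}\lesssim\eta$ for $h=\phi$ and for $h=q$. Define the $\Gamma'$-periodic field
\[
\tilde h=|K'|\sum_{z\in\Gamma'}(\zeta h)(\cdot+z).
\]
We have $|K'|\sum_{z\in\Gamma'}\zeta(\cdot+z)=1$. On $B_{1/8}$ only the terms with $|z|<1/4$ contribute, and there are $O(1/|K'|)$ of them. Hence $\|\tilde h-h\|_{L^2(B_{1/8})}\lesssim\eta$. Since $\phi'\tilde q$ and $\tilde\phi q'$ are $\Gamma'$-periodic, their integrals against $\nabla\zeta$ vanish. This proves \eqref{eq:lip-hom}.

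\step{3} The scheme.

\noindent Let $\mathbf z$ range over the bases of $\R^d$ made of vectors of length at most $\e_0$. Let $A^{\mathbf z}$ be the periodic extension of the restriction of $A$ to the cell spanned by $\mathbf z$. In the manner of McShane \cite{McS}, set
\[
\calA^0(A)_{ij}:=\inf_{\mathbf z}\Big\{(A^{\mathbf z}_\ho)_{ij}+L\|A-A^{\mathbf z}\|_\infty\Big\}.
\]
By \eqref{eq:lip-hom}, the expression in braces is $3L$-Lipschitz in $A$. If $A\in\calP_{\e_0}$, it is at least $(A_\ho)_{ij}$, with equality when $\mathbf z$ generates a lattice of periods of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:optimal}]
The upper bound in (ii) is Theorem~\ref{th:upper} together with Lemma~\ref{lem:regular}. The other statements take four steps.

\step{1} The linear response of a regular scheme.

\noindent Let $\calA$ be $\Lambda$-regular. Since $A_0$ is an interior point of $\calM$, the map $\ell$ has norm at most $\Lambda$. Extend it to complex fields by linearity. For a unit vector $n$ define
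\[
F(t):=\ell\big(\cos(t\,n\cdot x)\,\Id\big)_{11}.
\]
This is an even entire function, with $|F(t)|\le2\Lambda e^{|\mathrm{Im}\,t|}$.

For $t\ge0$ and $0<\eta\le\eta_0:=\frac{1-\alpha}2$, the fields $A_\pm=A_0\pm\eta\cos(t\,n\cdot x)\Id$ take values in $\calM$. If $t>0$ they are translates of each other, so they have the same homogenized matrix. If $t=0$ their homogenized matrices differ by $2\eta\,\Id$. Suppose that the error of $\calA$ on both fields is at most $\calE$. Subtracting the two expansions \eqref{eq:taylor} gives
\begin{equation}\label{eq:response}
|F(t)-1_{\{t=0\}}|\le s:=\calE/\eta+\Lambda\eta.
\end{equation}

\step{2} The lower bounds in (i) and (ii).

\noindent Assume that \eqref{eq:response} holds for $t=0$ and for all $t\ge\kappa$. Since $F$ is even, $z\mapsto F(\sqrt{z^2+\kappa^2})$ is entire. It has exponential type at most $1$ and is bounded by $s$ on $\R$. By the Phragm\'en--Lindel\"of theorem \cite[Chapter~6]{Boas}, it is bounded by $se^{|\mathrm{Im}\,z|}$. At $z=i\kappa$ this reads $|F(0)|\le se^\kappa$. Hence $1\le s+se^\kappa\le2se^\kappa$. If $\eta\le e^{-\kappa}/(4\Lambda)$, we deduce that
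\begin{equation}\label{eq:lower}
\calE\ge\tfrac14\eta e^{-\kappa}.
\end{equation}
For (i), take $n=e_1$, $\kappa=2\pi/\e$ and $\eta=\eta_0e^{-\kappa}/(4\Lambda)$. The fields $A_\pm$ belong to $\calP_\e$ for $t=0$ and for $t\ge\kappa$, and \eqref{eq:lower} is the claim.

For (ii), let $k$ attain the minimum in $\Psi(1/\e)$. Take $n=k/|k|$, $\kappa=|k|/\e$ and $\eta=\eta_0e^{-w(k)-\kappa}/(4\Lambda)$. Then $|A_0|+\eta e^{w(k)}\le1\le\beta$. So $A_\pm\in\calQ_\e$ for $t=0$, and for $t=|k|/\e'$ with any $\e'\le\e$. Now use \eqref{eq:lower} and $w(k)+2\kappa\le2\Psi(1/\e)$.

\step{3} Proof of (iii).

\noindent Suppose that $\calE(\calA,\calP_\e)\le C_\calA\,\omega(\e)$ for all $\e$ and that \eqref{eq:logint} fails. Then $\omega(\e)\to0$ as $\e\downarrow0$. Apply \eqref{eq:response} with $n=e_1$ and $\eta=\sqrt{\omega(\e)}$. We get $F(0)=1$, and $|F(t)|\le(C_\calA+\Lambda)\sqrt{\omega(2\pi/t)}$ for large $t$. Hence $\int_1^\infty t^{-2}\log|F(t)|\,dt=-\infty$. But this integral is finite for every non-zero entire function of exponential type that is bounded on $\R$ \cite[Chapter~6]{Boas}, a contradiction.

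Conversely, assume \eqref{eq:logint}. For $j\ge1$ let $\e_j$ be the length of the interval $\{\e:\omega(\e)\le e^{-j}\}$. Then $\sum_j\e_j\le\int_0^1\log(1/\omega)<\infty$. With $c$ as in Theorem~\ref{th:upper}, set $a_j=\e_{j+j_0}/c$, where $j_0$ is so large that $\sum_ja_j\le1$. The corresponding filter satisfies
\[
N_\mu(c/\e)=\#\{j\ge1:\e_{j+j_0}\ge\e\}\ge\log(1/\omega(\e))-1-j_0.
\]
We conclude by \eqref{eq:up-per} and Lemma~\ref{lem:regular}.

\step{4} The upper bound in (i).

\noindent For $\e>\e_0$ the constant scheme is enough, so let $\e\le\e_0$ and $\kappa=2\pi/\e$. Let $\mathbb B$ be the unit ball of $\R^{d}\times\R$. Define a probability density on $B_1$, a Kaiser window, by
\[
\varrho(x)=\frac1{I}\int_\R1_{\mathbb B}(x,y)e^{\kappa y}\,dy,\qquad I=\int_{\mathbb B}e^{\kappa y}\,dx\,dy\gtrsim\kappa^{-(d+2)/2}e^\kappa.
\]
The lower bound on $I$ comes from the cap $\{y>1-1/\kappa\}$. The Fourier transform of $1_{\mathbb B}$ is radial, with an even entire profile $\mathsf j$ such that $|\mathsf j(r)|\lesssim(1+r)^{-(d+2)/2}$ for $r\ge0$. Analytic continuation to the frequency $(k,i\kappa)$ gives
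\[
\hat\varrho(k)=I^{-1}\,\mathsf j\big(\sqrt{|k|^2-\kappa^2}\big).
\]
Let $A\in\calP_\e$ and $\theta=\|A-A_0\|_\infty$. By \eqref{eq:gap}, the frequency lattice of $A$ is $\kappa$-separated. So the sum of $|\hat\varrho(k)|^2$ over its non-zero points is $O(I^{-2})$, and Parseval's identity gives $|\int\varrho A-\expec A|\lesssim\theta/I$. The energy estimate gives $\expec{|\nabla\phi_\xi|^2}\lesssim\theta^2|\xi|^2$, so that
\[
|A_\ho\xi-\expec A\xi|=|\expec{(A-A_0)\nabla\phi_\xi}|\lesssim\theta^2|\xi|.
\]
Thus, in the Frobenius norm, $A_\ho-\int\varrho A$ has size at most $C_1(\theta^2+\theta/I)$.

For a general field $A$, let $\calC(A)$ be the closed Frobenius ball centered at $0$ of radius $2C_1\|A-A_0\|_\infty^2$. Define
\[
\calA(A):=\int\varrho A+\Pi_{\calC(A)}\Big(\calA^0(A)-\int\varrho A\Big).
\]
The projection on a ball is Lipschitz in both the point and the radius, so \eqref{eq:lip} holds. So does \eqref{eq:taylor}, with $\ell(B)=\int\varrho B$. Both constants are independent of $\e$. If $A\in\calP_\e$, then $\calA^0(A)=A_\ho$, and the error is the distance from $A_\ho-\int\varrho A$ to $\calC(A)$. It is at most
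\[
C_1\big(\theta/I-\theta^2\big)_+\le\frac{C_1}{4I^2}\lesssim\e^{-(d+2)}e^{-4\pi/\e}.\qedhere
\]
\end{proof}

\section{Application to numerical homogenization methods}\label{sec:hmm}

\noindent We go back to \eqref{eq:model} and to windows of radius $\rho$. Let $D$ be a bounded Lipschitz domain, let $f\in H^{-1}(D)$, and let $A_\e\in L^\infty(D,\calM)$ H-converge to $A_\ho$. For $\rho$ small, split $D$ into finitely many measurable sets $D_i$, with points $x_i$ such that $B_\rho(x_i)\subset D$ and $D_i\subset B_{C_D\rho}(x_i)$. Given a filter $\mu$, which may depend on $\rho$ and $\e$, set
\[
A_{\rho,\e}:=\calA_\mu\big(A_\e(x_i+\rho\,\cdot)\big)\qquad\text{on }D_i.
\]
This field takes values in $\calM$ for every choice of the parameters. Let $u_{\rho,\e}$ and $u_\ho$ be the solutions of \eqref{eq:model} with $A_{\rho,\e}$ and $A_\ho$ in place of $A_\e$.

\begin{theo}\label{th:hmm}
With no further assumption on $A_\e$,
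\begin{equation}\label{eq:hmm1}
\lim_{\rho\downarrow0}\limsup_{\e\downarrow0}\|u_{\rho,\e}-u_\ho\|_{H^1(D)}=0.
\end{equation}
Assume in addition that $A_\e(x)=\tilde A(x,x/\e)$, where $\tilde A(x,\cdot)\in\calP_1$ for all $x$, and $\tilde A$ is Lipschitz in $x$ uniformly in its second variable. Then for $\e\le\rho$,
\begin{equation}\label{eq:hmm2}
\|A_{\rho,\e}-A_\ho\|_{L^\infty(D)}+\|u_{\rho,\e}-u_\ho\|_{H^1(D)}\lesssim\rho+\exp\big(-N_\mu(c\rho/\e)\big),
\end{equation}
where the prefactor also depends on $D$, $f$ and the Lipschitz constant of $\tilde A$.\qed
\end{theo}

\begin{rem}
With a tuned filter and $\rho=C\e|\log\e|$, the error in \eqref{eq:hmm2} is $O(\e|\log\e|)$, and each window contains $O(|\log\e|^d)$ periods. With a resonance error of order $(\e/\rho)^q$, as in \eqref{eq:GH}, the same balance gives $\e^{q/(q+1)}$. The consistency \eqref{eq:hmm1} is known for Dirichlet cell problems \cite{G06}. For the high-order method of \cite{GH} it was proved under local stationarity and ergodicity.\qed
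\end{rem}

\begin{proof}
The energy estimate gives
\begin{equation}\label{eq:energy}
\alpha\|\nabla(u_{\rho,\e}-u_\ho)\|_{L^2(D)}\le\|(A_{\rho,\e}-A_\ho)\nabla u_\ho\|_{L^2(D)}.
\end{equation}
By dominated convergence, \eqref{eq:hmm1} follows if $\limsup_{\e\downarrow0}|A_{\rho,\e}(x)-A_\ho(x)|$ tends to zero with $\rho$ at every Lebesgue point $x$ of $A_\ho$. Suppose that it stays above $\theta>0$ along a sequence $\rho_j\downarrow0$. Let $y_j$ be the center of the window used for $x$ at scale $\rho_j$. For fixed $j$, the field $A_\e(y_j+\rho_j\cdot)$ H-converges to $A_\ho(y_j+\rho_j\cdot)$. As $j\uparrow\infty$, the latter converges to the constant $A_\ho(x)$ in $L^1(B_1)$. By metrizability we can choose $\e_j$ such that $A_{\e_j}(y_j+\rho_j\cdot)$ H-converges to $A_\ho(x)$ while $|A_{\rho_j,\e_j}(x)-A_\ho(x)|\ge\theta/2$. This contradicts Theorem~\ref{th:consistent}.

In the locally periodic case, $A_\ho(x)$ is the homogenized matrix of $\tilde A(x,\cdot)$, and it is Lipschitz in $x$. The field $A_\e(x_i+\rho\,\cdot)$ is within $O(\rho)$ in $L^\infty(B_1)$ of $\tilde A(x_i,(x_i+\rho\,\cdot)/\e)$, which belongs to $\calP_{\e/\rho}$. Lemma~\ref{lem:regular}, \eqref{eq:up-per} and \eqref{eq:energy} then give \eqref{eq:hmm2}.
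\end{proof}

\end{document}
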